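\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}

\newcommand{\g}{\mathfrak g}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\M}{\mathsf M}
\newcommand{\Q}{\mathsf Q}
\newcommand{\V}{\mathsf V}
\newcommand{\W}{\mathsf W}
\newcommand{\X}{\mathsf X}
\newcommand{\PP}{\mathsf P}
\newcommand{\id}{\mathbf 1}
\newcommand{\ir}{\mathrm i}
\newcommand{\eE}{\mathrm e}
\newcommand{\wt}{\widetilde}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\title{\bf Temperley--Lieb decompositions of critical ADE models\\ by counting periodic paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
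Ikhlef and Morin-Duchesne decomposed the state spaces of the critical ADE lattice models into irreducible Temperley--Lieb modules. We give a short proof of their result, covering fixed, periodic and twisted periodic boundary conditions, in both the unitary and the non-unitary models.

In the periodic cases, a count of the height configurations fixed by a rotation leads to one formula for the multiplicities, as a sum over divisors. The proof constructs no insertion state and needs no computer. It uses neither Jones--Wenzl projectors, nor the submodule structure of the standard modules, nor the dimensions of the irreducible modules.
\end{abstract}

\tableofcontents

\section{Introduction}

The ADE lattice models of Pasquier \cite{P87a} generalise the critical restricted solid-on-solid models of \cite{ABF84}. A row of heights in such a model is a path on a Dynkin diagram, and the Temperley--Lieb diagrams act on the span of these paths. The loop weight corresponds to a root of unity, where the standard modules have the intricate structure found by Graham and Lehrer \cite{GL98}. One would like to know which irreducible modules make up the space of paths.

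For the unitary models without twist, this question arose in the theory of subfactors, in the language of shaded annular diagrams. Jones \cite{J01} showed that a module with an invariant inner product splits according to its lowest weight vectors, and studied these vectors for $E_6$ and $E_8$ using the rotation of loops. Jones and Reznikoff \cite{JR06} classified the unitary modules. Reznikoff \cite{R05} treated the ADE graphs; we know this work through the account in \cite[Section 2.1]{EP09}, where the list for $E_8$ stops at weight $5$. A categorical approach, which relates the path spaces to modular invariants through the tube category, is due to Hardiman \cite{H19}.

The complete answer, with twists and non-unitary models, was given by Ikhlef and Morin-Duchesne \cite[Theorems 1 and 3]{IMD26}. In the periodic case, they exhibit a generating state for each summand. They then compare dimensions, using the composition series of the standard modules. The states are built model by model with affine Jones--Wenzl projectors, and showing that they are nonzero takes $q$-binomial summations and, in type $E$, computer calculations. For $E_8$, one of the input states has $13110$ terms. Ikhlef \cite{I26} later developed this method into a recursive algorithm for models based on fusion categories.

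Here we prove both theorems of \cite{IMD26} without finding the states. For periodic boundary conditions, the argument has three parts.
\begin{enumerate}
\item In the unitary model, the state space is semisimple, and the positivity of one small Gram matrix restricts its summands to an \emph{allowed} range. The other models follow by Galois conjugation and a change of signs.
\item Write the state space as a formal integer combination of standard modules. In the allowed range, these coefficients are the true multiplicities.
\item The coefficients are determined by the traces of the powers of the rotation, and these traces count periodic paths.
\end{enumerate}
The individual Dynkin diagrams matter only at the end, when their exponents are substituted in the resulting formula \eqref{eq:divisors}.

Several ingredients are known. The orthogonal splitting and the use of Gram matrices come from \cite{J01,JR06}, and the splitting also appears in \cite{I26}. The braid transfer matrices used in the second part are standard; see \cite{BSA18,I26}. Multiplicities expressed by Chebyshev polynomials indexed by a greatest common divisor are familiar from the $O(n)$ and Potts models \cite{RS01,JRS22}, and Proposition~\ref{prop:trace} is a formula of this type. The divisor sum is an algebraic counterpart of the Coulomb gas expressions for the ADE partition functions \cite{P87b,DSZ87}. Our contribution is to show that, thanks to positivity, this generic counting gives the exact decomposition at roots of unity, twists included. We prove all the steps. We take for granted only the definitions of the modules, the spectra of the Dynkin diagrams, and the invariance of the Kauffman bracket under the second Reidemeister move.

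Section~\ref{sec:ADE} fixes the data of the models, and Section~\ref{sec:families} establishes two general facts on families of modules. Fixed boundary conditions are treated in Section~\ref{sec:boundary}, and periodic ones in Section~\ref{sec:periodic}, which contains the main proof. Section~\ref{sec:conclusion} contains some final comments.

\section{Data of the ADE lattice models}\label{sec:ADE}

In this section, we collect what is needed about the graphs and their eigenvectors.

\subsection{Dynkin diagrams and automorphisms}

Let $\cG$ be the Dynkin diagram of $\g=A_n$ ($n\ge2$), $D_n$ ($n\ge 4$), $E_6$, $E_7$ or $E_8$, and let $p'$ be its Coxeter number. The adjacency matrix $A$ has the eigenvalues $2\cos(\pi m_\nu/p')$, where $m_1,\dots,m_n$ are the exponents.

Let $K$ be an automorphism of $\cG$, identified with its permutation matrix, and let $\rho\in\{1,2,3\}$ be its order. The fixed nodes form a subgraph $\wt\cG$ with adjacency matrix $\wt A$. The eigenvalues of $\wt A$ are $2\cos(\pi s/p')$, with $s$ running over the exponents in Table~\ref{tab:data}. For $K=\id$, we have $\wt A=A$. The table lists every $K$ up to a symmetry of $\cG$. Here $R$ is the reflection of $A_n$, $P_{(n-1,n)}$ swaps the two ends of the fork of $D_n$, $P_{(134)}$ rotates $D_4$, and $P_{(15)(24)}$ is the reflection of $E_6$.

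\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c}
$(\g,K)$ & $p'$ & $\wt\cG$ & Exponents of $\wt A$\\ \hline
$(A_n,\id)$ & $n+1$ & $A_n$ & $1,2,\dots,n$\\
$(D_n,\id)$ & $2n-2$ & $D_n$ & $1,3,\dots,2n-3,\ n-1$\\
$(E_6,\id)$ & $12$ & $E_6$ & $1,4,5,7,8,11$\\
$(E_7,\id)$ & $18$ & $E_7$ & $1,5,7,9,11,13,17$\\
$(E_8,\id)$ & $30$ & $E_8$ & $1,7,11,13,17,19,23,29$\\ \hline
$(A_n,R)$, $n$ odd & $n+1$ & $A_1$ & $p'/2$\\
$(A_n,R)$, $n$ even & $n+1$ & empty & none\\
$(D_n,P_{(n-1,n)})$ & $2n-2$ & $A_{n-2}$ & $2,4,\dots,2n-4$\\
$(D_4,P_{(134)})$ & $6$ & $A_1$ & $3$\\
$(E_6,P_{(15)(24)})$ & $12$ & $A_2$ & $4,8$
\end{tabular}
\caption{The pairs $(\g,K)$ and their fixed subgraphs.}\label{tab:data}
\end{table}

In a common eigenbasis of $A$ and $K$, the reflection $R$ has the eigenvalue $(-1)^{m+1}$ on the exponent $m$. The other non-trivial automorphisms have all their eigenvalues equal to $1$, with these exceptions: $-1$ on the last exponent $n-1$ for $P_{(n-1,n)}$; $\eE^{\pm2\pi\ir/3}$ on the double exponent $3$ for $P_{(134)}$; and $-1$ on the exponents $4,8$ for $P_{(15)(24)}$.

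\subsection{The eigenvector}\label{sec:eigenvector}

A model is specified by $\g$ and an index $\mu$ with $\gcd(m_\mu,p')=1$. We set
\begin{equation}
q=-\eE^{\ir\pi m_\mu/p'},\qquad \beta=-q-q^{-1}=2\cos(\pi m_\mu/p'),
\end{equation}
so that $q^2$ is a primitive $p'$-th root of unity. Let $S=(S_a)$ be an eigenvector of $A$ for $\beta$. For $\mu=1$, the Perron--Frobenius theorem shows that $\beta$ is simple, and that $S$ can be taken positive, algebraic and $K$-invariant. The other indices are of two kinds.
\begin{itemize}
\item[(O)] If $m_\mu$ is odd, it is prime to $2p'$. There is then an automorphism $\varphi$ of $\overline{\mathbb Q}$ sending $\eE^{\ir\pi/p'}$ to $\eE^{\ir\pi m_\mu/p'}$. It sends the data $q,\beta,S$ of the index $1$ to those of the index $\mu$, up to the normalisation of $S$.
\item[(E)] If $m_\mu$ is even, then $p'$ is odd, so $\g=A_n$ with $n$ even and $m_\mu=\mu$. Then $S_a=(-1)^aS'_a$, where $S'$ is an eigenvector for the index $p'-\mu$, which is of kind (O).
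\end{itemize}
Thus $\beta$ is always simple and no $S_a$ vanishes. Moreover $S_{K(a)}=\kappa S_a$, where $\kappa=-1$ for $K=R$ in case (E), and $\kappa=1$ otherwise. We put $\kappa^{1/2}=\ir$ and $\kappa^{1/2}=1$, respectively.

\section{Diagram spaces and families of modules}\label{sec:families}

In this section, we recall the definitions from \cite{GL98,IMD25,IMD26}. We then give a criterion for semisimplicity and a formal expansion in standard modules.

\subsection{Diagrams and link modules}\label{sec:links}

The space $\cL(N,N')$ is spanned by the non-crossing diagrams on an annulus with $N$ outer and $N'$ inner nodes. Diagrams are composed by nesting, and a contractible loop is replaced by the factor $\beta$. For $N\ge2$ and $0\le j<N$, the diagram $c_j\in\cL(N-2,N)$ has a single arch, which joins the neighbouring inner nodes $j$ and $j+1$ modulo $N$. Its mirror image is $c_j^\dag\in\cL(N,N-2)$. The rotation $\Omega\in\cL(N,N)$ joins each inner node $j+1$ to the outer node $j$, and $f\in\cL(0,0)$ is the non-contractible loop. Considering an innermost arch, we see that a diagram with an inner arch has the form $\lambda c_j$, and one with an outer arch has the form $c_j^\dag\lambda$.

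A \emph{family} $\M$ is a sequence of finite-dimensional complex vector spaces $\M(N)$, $N\ge0$, with an action $\cL(N,N')\colon\M(N')\to\M(N)$ compatible with composition. A family given for one parity of $N$ is extended by zero to the other parity. For $k\in\frac12\mathbb Z_{\ge0}$ and $x\in\mathbb C^\times$, an \emph{insertion state with parameters $(k,x)$} is a nonzero $w\in\M(2k)$ such that
\begin{equation}
c_jw=0\ \text{ for all } j,\qquad
\begin{cases}\Omega w=xw & k>0,\\ fw=(x+x^{-1})w& k=0.\end{cases}
\end{equation}
The pairs $(0,x)$ and $(0,x^{-1})$ are identified.

The \emph{standard family} $\W_{k,x}$ is the family freely generated by such a state $u_k$. Thus any insertion state with parameters $(k,x)$ in $\M$ is the image of $u_k$ under a homomorphism $\W_{k,x}\to\M$. The space $\W_{k,x}(N)$ has the usual basis of link states, in which $2k$ of the $N$ nodes are joined to the centre by defects and the others are paired by arches. It is zero unless $N-2k\in2\mathbb Z_{\ge0}$. Recording the node at which each arch opens gives a bijection, compatible with rotations, from the link states to the subsets of $\mathbb Z/N\mathbb Z$ of size $N/2-k$. The diagram $\Omega$ rotates a link state by one step, with a factor $x$ if a defect passes from node $1$ to node $N$.

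A subfamily of $\W_{k,x}$ is proper exactly when it vanishes in size $2k$. Hence $\W_{k,x}$ has a unique irreducible quotient, denoted by $\Q_{k,x}$.

For fixed boundary conditions, one uses diagrams in a rectangle, which are generated by the $c_j$ and $c_j^\dag$ with $j\ge1$. The definitions are the same with $\Omega$, $f$ and $x$ omitted, and give the families $\V_k$ and $\Q_k$.

\subsection{Insertion spaces}

For a family $\M$ of either type, we define the subspaces of $\M(N)$
\begin{equation}
I(N)=\bigcap_j\ker c_j,\qquad B(N)=\sum_j\im c_j^\dag,
\end{equation}
with $I(N)=\M(N)$ and $B(N)=0$ for $N\le1$. In the periodic case, $\Omega$ preserves $I(N)$, because $c_j\Omega$ has an inner arch.

\begin{Proposition}\label{prop:criterion}
Suppose that, for all $N$, we have $\M(N)=I(N)\oplus B(N)$ and $I(N)$ is spanned by insertion states. Then $\M$ is a direct sum of families $\Q_{k,x}$ (or $\Q_k$). The multiplicity of each is the dimension of the span of the insertion states with its parameters.
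\end{Proposition}

\begin{proof}
Let $\X$ be the subfamily generated by an insertion state $w\in\M(2k)$. It vanishes in sizes below $2k$, equals $\mathbb Cw$ in size $2k$, and lies in $B(N)$ for $N>2k$. Its only vectors killed by all the $c_j$ are therefore the multiples of $w$. Every nonzero subfamily of $\X$ contains a nonzero vector killed by all the $c_j$, namely any one of minimal size. Hence $\X$ is irreducible, and it is the irreducible quotient of the corresponding standard family.

By induction on $N$, the insertion states generate $\M$. So $\M$ is a sum of such irreducible subfamilies, and hence a direct sum of some of them. Each summand contributes exactly one line of insertion states.
\end{proof}

\subsection{Expansion in standard families}

We call a complex-valued function $\chi$ of periodic families \emph{additive} if it is additive on short exact sequences, and vanishes on the families that are zero in all sizes $N\le p'-2$. Examples are the trace of an element of $\cL(N,N)$, and the dimension of a joint generalised eigenspace of commuting elements of $\cL(N,N)$, for $N\le p'-2$.

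\begin{Proposition}\label{prop:expansion}
For every periodic family $\M$, there are integers $v_{k,x}$ with $2k\le p'-2$, finitely many of them nonzero, such that
\begin{equation}\label{eq:expansion}
\chi(\M)=\sum_{k,x}v_{k,x}\,\chi(\W_{k,x})\qquad\text{for all additive }\chi.
\end{equation}
\end{Proposition}

\begin{proof}
We use induction on $(\dim\M(0),\dots,\dim\M(p'-2))$ in the lexicographic order. If this vector is zero, we take $v=0$. Otherwise, let $2k$ be minimal with $\M(2k)\ne0$. An eigenvector of $\Omega$ (of $f$ if $k=0$) in $\M(2k)$ is an insertion state. It gives a homomorphism $\psi\colon\W_{k,x}\to\M$ that is injective in size $2k$, and
\[
\chi(\M)=\chi(\W_{k,x})-\chi(\ker\psi)+\chi(\operatorname{coker}\psi).
\]
The kernel and the cokernel vanish in sizes below $2k$, and are smaller than $\M$ in size $2k$. The induction hypothesis applies to both.
\end{proof}

\section{ADE modules with boundaries}\label{sec:boundary}

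In this section, we treat fixed boundary conditions. This also introduces the inner product and the reduction to $\mu=1$ that are used in the periodic case.

\subsection{State space and action of diagrams}

The space $\M_{\g,\mu,a,b}(N)$ has as its basis the paths $\ket{a_0,\dots,a_N}$ on $\cG$ with $a_0=a$ and $a_N=b$. The family of \cite{IMD26} is defined, for $j\ge1$, by
\begin{subequations}\label{eq:action}
\begin{align}
c_j\ket{a_0,\dots,a_N}&=\frac{\delta_{a_{j-1},a_{j+1}}}{S_{a_{j-1}}}\,\ket{a_0,\dots,a_{j-1},a_{j+2},\dots,a_N},\\
c_j^\dag\ket{a_0,\dots,a_N}&=\sum_{a'}A_{a_{j-1},a'}\,S_{a'}\,\ket{a_0,\dots,a_{j-1},a',a_{j-1},a_j,\dots,a_N}.
\end{align}
\end{subequations}
Rescaling $S$ changes neither $I(N)$ nor $B(N)$, so its normalisation plays no role below. For $\mu=1$, we take $S$ positive and define a positive definite Hermitian product by making the paths orthogonal, with
\begin{equation}\label{eq:norm}
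\big\|\,\ket{a_0,\dots,a_N}\big\|^2=\prod_{i=1}^N S_{a_i}^{-1}.
\end{equation}
Inserting the two heights $a',a_{j-1}$ divides this quantity by $S_{a'}S_{a_{j-1}}$. It follows that $c_j^\dag$ is the adjoint of $c_j$.

\begin{Proposition}\label{prop:split}
In $\M=\M_{\g,\mu,a,b}$, we have $\M(N)=I(N)\oplus B(N)$, and $\dim I(N)$ does not depend on $\mu$.
\end{Proposition}

\begin{proof}
For $\mu=1$, $I(N)$ is the orthogonal complement of $B(N)$. In case (O), the matrices of $c_j$ and $c_j^\dag$ are the images under $\varphi$ of those for $\mu=1$. Applying $\varphi$ to bases of $I(N)$ and $B(N)$ with algebraic coordinates gives bases of the new subspaces, which are therefore still complementary.

In case (E), all the neighbours of a node have the same parity. Replacing $S'$ by $S$ thus multiplies $c_j$ on the left, and $c_j^\dag$ on the right, by a diagonal matrix of signs. This changes neither $\ker c_j$ nor $\im c_j^\dag$.
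\end{proof}

\subsection[Decomposition for fixed boundaries]{Decomposition of $\M_{\g,\mu,a,b}$}

The fused adjacency matrices are $J_1=\id$, $J_2=A$ and $J_{s+1}=J_sA-J_{s-1}$.

\begin{Theorem}[{\cite[Theorem 1]{IMD26}}]\label{thm:boundary}
For every model $(\g,\mu)$ and all nodes $a,b$,
\begin{equation}
\M_{\g,\mu,a,b}\simeq\bigoplus_{k=0,\frac12,\dots,\frac{p'}2-1}(J_{2k+1})_{ab}\,\Q_k.
\end{equation}
\end{Theorem}

\begin{proof}
By Propositions~\ref{prop:criterion} and~\ref{prop:split}, it suffices to find the dimension of $I(N)=I_{ab}(N)$ for $\mu=1$. For $w\in I(N)$ and $1\le i,j\le N+1$, we have
\begin{equation}\label{eq:gram}
c_ic_j^\dag w=G_{ij}\,w,\qquad G_{ij}=\beta\,\delta_{ij}+\delta_{|i-j|,1},
\end{equation}
since $c_ic_j^\dag$ has an inner arch for $|i-j|>1$. The least eigenvalue of $G$ is $2\cos\frac\pi{p'}-2\cos\frac\pi{N+2}$. If $\|w\|=1$, then $G$ is the Gram matrix of the vectors $c_j^\dag w$, so this eigenvalue is non-negative. Hence $I(N)=0$ for $N>p'-2$.

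The rest is the usual recursion for essential paths, as in \cite{O99} and \cite[Proposition 5.3]{IMD26}. Let $N+2\le p'-2$, and let $Y\subset\M(N+2)$ be the common kernel of $c_1,\dots,c_N$. Sorting paths by their last step gives $\dim Y=\sum_{b'}\dim I_{ab'}(N+1)\,A_{b'b}$. The map $c_{N+1}$ sends $Y$ into $I_{ab}(N)$, with kernel $I_{ab}(N+2)$. It is onto: $G$ is invertible, and by \eqref{eq:gram} the vector $\sum_j(G^{-1})_{j,N+1}\,c_j^\dag w$ lies in $Y$ and is sent to $w$. Therefore
\[
\dim I_{ab}(N+2)=\sum_{b'}\dim I_{ab'}(N+1)\,A_{b'b}-\dim I_{ab}(N).
\]
The initial values are $\delta_{ab}$ and $A_{ab}$, so $\dim I_{ab}(N)=(J_{N+1})_{ab}$ for $N\le p'-2$.
\end{proof}

\section{ADE modules with periodic boundary conditions}\label{sec:periodic}

In this section, we carry out the three parts of the argument described in the introduction, and then evaluate the multiplicities.

\subsection{State space and action of diagrams}

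The space $\M_{\g,\mu,K}(N)$ has as its basis the paths $\ket{a_0,\dots,a_N}$ with $a_N=K(a_0)$. The family of \cite{IMD25,IMD26} is defined by \eqref{eq:action} and
\begin{equation}\label{eq:rotation}
\Omega\ket{a_0,\dots,a_N}=\kappa^{1/2}\ket{a_1,\dots,a_N,K(a_1)},\qquad
c_0=c_1\Omega^{-1},\qquad c_0^\dag=\Omega c_1^\dag .
\end{equation}
In size $0$, the basis consists of the nodes of $\wt\cG$, and $f$ acts as $\wt A$. Let $n_{k,x}(\mu)$ be the dimension of the span of the insertion states with parameters $(k,x)$. In particular, $n_{0,x}(\mu)$ is the multiplicity of $x+x^{-1}$ as an eigenvalue of $\wt A$.

\begin{Proposition}\label{prop:semisimple}
We have $\M_{\g,\mu,K}\simeq\bigoplus_{k,x}n_{k,x}(\mu)\,\Q_{k,x}$. For $k>0$, only roots of unity $x$ occur, and
\begin{equation}\label{eq:transfer}
n_{k,\varphi(x)}(\mu)=n_{k,x}(1)\ \text{ in case {\rm(O)}},\qquad
n_{k,\kappa^{1/2}x}(\mu)=n_{k,x}(p'-\mu)\ \text{ in case {\rm(E)}}.
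\end{equation}
\end{Proposition}

\begin{proof}
The operator $\Omega$ has finite order and $\wt A$ is real symmetric, so each $I(N)$ is spanned by insertion states. For $\mu=1$, $\Omega$ is unitary for \eqref{eq:norm}, so $c_j^\dag$ is the adjoint of $c_j$ for $j=0$ as well. In case (O), $\Omega$ is the same permutation matrix as for $\mu=1$. In case (E), it is this matrix times $\kappa^{1/2}$.

The proof of Proposition~\ref{prop:split} therefore applies with $j=0$ included. It shows that $\M(N)=I(N)\oplus B(N)$, and that $I(N)$ is transformed by $\varphi$ in case (O) and unchanged in case (E). This gives \eqref{eq:transfer}, and Proposition~\ref{prop:criterion} gives the decomposition.
\end{proof}

In the next two subsections, we set $\mu=1$, $\M=\M_{\g,1,K}$ and $n_{k,x}=n_{k,x}(1)$. We also fix integers $v_{k,x}$ satisfying \eqref{eq:expansion} for $\M$.

\subsection{Allowed parameters}

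We say that a pair $(k,x)$ with $k>0$ is \emph{allowed} if
\begin{equation}\label{eq:allowed}
(-1)^{2k}x^2=\eE^{2\pi\ir s/p'}\qquad\text{for a real $s$ with}\qquad k+1\le|s|\le p'/2.
\end{equation}
This implies that $2k\le p'-2$.

\begin{Proposition}\label{prop:positivity}
If $k>0$ and $(k,x)$ is not allowed, then $n_{k,x}=0$.
\end{Proposition}

\begin{proof}
Let $w$ be an insertion state of norm one with parameters $(k,x)$, and put $N=2k$. Consider the Gram matrix $G_{ij}=\langle w,c_ic_j^\dag w\rangle$ of the vectors $c_0^\dag w,\dots,c_{N+1}^\dag w$. For $i,j\ge1$, it is given by \eqref{eq:gram}. The identities $c_1c_0^\dag=c_0c_{N+1}^\dag=\Omega$ and $c_0c_1^\dag=c_{N+1}c_0^\dag=\Omega^{-1}$ give the other nonzero entries:
\[
G_{00}=\beta,\qquad G_{10}=G_{0,N+1}=x,\qquad G_{01}=G_{N+1,0}=x^{-1}.
\]
Whenever $z^{N+2}=x^{-2}$, the vector $(x^{-1},z,z^2,\dots,z^{N+1})$ is an eigenvector of $G$ with eigenvalue $\beta+z+z^{-1}$.

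Since $|x|=1$, we can write $(-1)^Nx^2=\eE^{2\pi\ir s/p'}$ with $|s|\le p'/2$. We take $z=-\eE^{-\ir\theta}$ with $\theta=\frac{\pi s}{p'(k+1)}$. As $G$ is positive semidefinite, $\cos\theta\le\cos(\pi/p')$. Hence $|s|\ge k+1$, and $(k,x)$ is allowed.
\end{proof}

\begin{Proposition}\label{prop:separation}
If $(k,x)$ is allowed, then $n_{k,x}=v_{k,x}$.
\end{Proposition}

\begin{proof}
Fix $\tau$ with $\tau^2=q$. The braid transfer matrix $F^+\in\cL(N,N)$ is obtained by laying a non-contractible loop over the identity diagram, and expanding each crossing into its two smoothings with the weights $\tau$ and $\tau^{-1}$. Exchanging the weights gives $F^-$. Because $\beta=-\tau^2-\tau^{-2}$, the second Reidemeister move holds \cite{K87}, and the loop slides over any arch. So $F^\pm\lambda=\lambda F^\pm$ for every diagram $\lambda\in\cL(N,N')$.

For $N=0$, we have $F^\pm=f$. For $N>0$, the two uniform smoothings contribute $\tau^{\pm N}\Omega+\tau^{\mp N}\Omega^{-1}$, and every other smoothing has an inner arch. Acting on the generator $u_l$, we find that $F^\pm$ is the scalar
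\begin{equation}\label{eq:F}
\tau^{\pm2l}y+(\tau^{\pm2l}y)^{-1}
\end{equation}
on the whole of $\W_{l,y}$, and hence on $\Q_{l,y}$.

For a family $\X$, let $\chi(\X)$ be the dimension of the joint generalised eigenspace of $F^+$ and $F^-$ in $\X(2k)$, for the eigenvalues that they take on $\W_{k,x}$. This function is additive, and $\chi(\W_{k,x})=\chi(\Q_{k,x})=1$. We claim that it vanishes on every other $\W_{l,y}$, and thus on every other $\Q_{l,y}$.

Suppose that $\chi(\W_{l,y})\neq0$. Then $k-l\in\mathbb Z_{\ge0}$, and by \eqref{eq:F} there are signs $\sigma,\sigma'$ with
\[
\tau^{2k}x=(\tau^{2l}y)^{\sigma},\qquad \tau^{-2k}x=(\tau^{-2l}y)^{\sigma'}.
\]
If $\sigma'=-\sigma$, the product of these equations is $x^2=q^{2\sigma l}$, that is $(-1)^{2k}x^2=\eE^{2\pi\ir\sigma l/p'}$. Since $l\le k$, this contradicts \eqref{eq:allowed}. If $\sigma'=\sigma$, their quotient is $q^{2(k-\sigma l)}=1$. The integer $k-\sigma l$ lies between $0$ and $2k<p'$, so it is zero. Thus $\sigma=1$ and $(l,y)=(k,x)$, which proves the claim.

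Proposition~\ref{prop:semisimple} now gives $\chi(\M)=n_{k,x}$, while \eqref{eq:expansion} gives $\chi(\M)=v_{k,x}$.
\end{proof}

\subsection{Traces of the rotation}

Define the polynomials $C_\ell$ by $C_0=1$ and $C_\ell(z+z^{-1})=z^\ell+z^{-\ell}$ for $\ell\ge1$. The binomial theorem reads
\begin{equation}\label{eq:binomial}
X^d=\sum_{\ell=d,d-2,\dots\ge0}\binom d{(d-\ell)/2}\,C_\ell(X).
\end{equation}

\begin{Proposition}\label{prop:trace}
Let $1\le N\le p'-2$, $j\ge1$ and $d=\gcd(N,j)$. Then
\begin{equation}\label{eq:moments}
\sum_xv_{N/2,x}\,x^j=
\begin{cases}\tr\big(KC_d(A)\big)&\text{if $\rho$ divides $j/d$},\\
\tr C_d(\wt A)&\text{otherwise.}\end{cases}
\end{equation}
\end{Proposition}

\begin{proof}
We fix coprime positive integers $r,u$, and let $d$ vary with $N=rd\le p'-2$ and $j=ud$. For a polynomial $P$, put $\Lambda(P)=\tr(KP(A))$ if $K^u=\id$, and $\Lambda(P)=\tr P(\wt A)$ otherwise. We compute the trace of $\Omega^j$ on both sides of \eqref{eq:expansion}.

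Extend each basis path of $\M(N)$ to all $i\in\mathbb Z$ by $a_{i+N}=K(a_i)$. The trace of $\Omega^j$ is the number of these paths with $a_{i+j}=a_i$. Such a path satisfies $K^u(a_i)=a_{i+uN}=a_{i+rj}=a_i$.
\begin{itemize}
\item If $K^u\ne\id$, then $K^u$ has the same fixed nodes as $K$, because $\rho$ is prime. We are then counting the paths on $\wt\cG$ with the periods $N$ and $j$, that is with the period $d$. There are $\tr\wt A^d$ of them.
\item If $K^u=\id$, choose $r'$ with $rr'\equiv1\bmod u$, so that $r'N\equiv d\bmod j$. The two conditions on the path imply $a_{i+d}=K^{r'}(a_i)$. Conversely, iterating this relation $r$ times and $u$ times gives them back. As $r'$ is prime to $\rho\le3$, we have $K^{r'}=K^{\pm1}$. Since $A$ is symmetric, the count is $\tr(KA^d)$ for either sign.
\end{itemize}
In both cases, the trace on $\M(N)$ is $\Lambda(X^d)$.

In $\W_{k,x}(N)$, only the link states of period $d$ contribute to the trace. If such a state has $\ell$ defects per period, then $2k=r\ell$, and $\Omega^j$ multiplies it by $x^{u\ell}$. By the bijection of Section~\ref{sec:links}, there are $\binom d{(d-\ell)/2}$ such states. So \eqref{eq:expansion} becomes
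\begin{equation}
\Lambda(X^d)=\sum_{\ell=d,d-2,\dots\ge0}\binom d{(d-\ell)/2}\sum_xv_{r\ell/2,x}\,x^{u\ell}.
\end{equation}
This also holds for $d=0$, where both sides equal $\dim\M(0)$. These equations form a unitriangular system for the inner sums. By \eqref{eq:binomial}, its solution is $\sum_xv_{r\ell/2,x}\,x^{u\ell}=\Lambda(C_\ell)$, which is \eqref{eq:moments}.
\end{proof}

To extract $v_{k,x}$, we define numbers $\alpha_t$ and $\gamma_t$ recursively by requiring, for $d\ge1$,
\begin{equation}\label{eq:alpha.gamma}
\tr C_d(\wt A)=\sum_{t\mid d}t\,\alpha_t,\qquad
\Delta_d:=\tr\big(KC_d(A)\big)-\tr C_d(\wt A)=\sum_{t\mid d,\ \rho t\nmid d}\rho t\,\gamma_t,
\end{equation}
with $\gamma_t=0$ for $K=\id$. Let $U_t(x)$ be $1$ if $x^t=1$, and $0$ otherwise.

\begin{Proposition}\label{prop:divisors}
For $1\le2k\le p'-2$,
\begin{equation}\label{eq:divisors}
v_{k,x}=\sum_{t\mid2k}\alpha_t\,U_t(x)+\sum_{t\mid2k,\ \rho t\nmid2k}\gamma_t\,U_{\rho t}(x).
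\end{equation}
\end{Proposition}

\begin{proof}
The sequences $(x^j)_{j\ge1}$ are linearly independent, so it suffices to check that the right side satisfies \eqref{eq:moments}. The sum $\sum_xU_t(x)\,x^j$ equals $t$ if $t\mid j$, and $0$ otherwise. With $d=\gcd(2k,j)$, the first term of \eqref{eq:divisors} therefore contributes $\tr C_d(\wt A)$. The second contributes $\sum\rho t\gamma_t$, over the $t$ with $t\mid d$, $\rho t\nmid d$ and $\rho t\mid j$. Given the first two conditions, the third is equivalent to $\rho\mid j/d$. The contribution is thus $\Delta_d$ if $\rho\mid j/d$, and $0$ otherwise.
\end{proof}

\subsection[Decomposition for periodic boundaries]{Decomposition of $\M_{\g,\mu,K}$}

It remains to substitute the exponents. We abbreviate $\PP_{k,s}=\Q_{k,q^s}\oplus\Q_{k,-q^s}$.

\begin{Theorem}[{\cite[Theorem 3]{IMD26}}]\label{thm:periodic}
For every index $\mu$ with $\gcd(m_\mu,p')=1$, the untwisted families are
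\begin{subequations}
\begin{align}
\M_{A_n,\mu,\id}&\simeq\bigoplus_{s=1}^n\Q_{0,(-1)^{\mu s}q^s},\\
\M_{D_n,\mu,\id}&\simeq\bigoplus_{s=1,3,\dots,2n-3,\,n-1}\Q_{0,q^s}\ \oplus\bigoplus_{t=1}^{\lfloor(n-2)/2\rfloor}\PP_{2t,n-1},\\
\M_{E_6,\mu,\id}&\simeq\bigoplus_{s=1,4,5,7,8,11}\Q_{0,q^s}\ \oplus\ \PP_{2,6}\ \oplus\bigoplus_{s=\pm4}\PP_{3,s},\\
\M_{E_7,\mu,\id}&\simeq\bigoplus_{s=1,5,7,9,11,13,17}\Q_{0,q^s}\ \oplus\bigoplus_{k=2,4,8}\PP_{k,9}\ \oplus\bigoplus_{s=\pm6}\PP_{3,s},\\
\M_{E_8,\mu,\id}&\simeq\bigoplus_{s=1,7,11,13,17,19,23,29}\Q_{0,q^s}\ \oplus\bigoplus_{k=2,4,8,14}\PP_{k,15}\notag\\
&\qquad\oplus\bigoplus_{k=3,9}\ \bigoplus_{s=\pm10}\PP_{k,s}\ \oplus\bigoplus_{s=\pm6,\pm12}\PP_{5,s},
\end{align}
\end{subequations}
and the twisted families are
\begin{subequations}
\begin{align}
\M_{A_n,\mu,R}&\simeq\Q_{0,q^{p'/2}}\ \oplus\bigoplus_{k=1,2,\dots,\frac{n-1}2}\PP_{k,p'/2}\qquad(n\text{ odd}),\\
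\M_{A_n,\mu,R}&\simeq\bigoplus_{k=\frac12,\frac32,\dots,\frac{n-1}2}\PP_{k,p'/2}\qquad(n\text{ even}),\\
\M_{D_n,\mu,P_{(n-1,n)}}&\simeq\bigoplus_{s=2,4,\dots,2n-4}\Q_{0,q^s}\ \oplus\bigoplus_{t=1}^{\lfloor(n-1)/2\rfloor}\PP_{2t-1,n-1},\\
\M_{D_4,\mu,P_{(134)}}&\simeq\Q_{0,q^3}\ \oplus\bigoplus_{s=\pm2}\PP_{1,s},\\
\M_{E_6,\mu,P_{(15)(24)}}&\simeq\bigoplus_{s=4,8}\Q_{0,q^s}\ \oplus\bigoplus_{k=1,2,5}\PP_{k,6}\ \oplus\bigoplus_{s=\pm3}\PP_{2,s}.
\end{align}
\end{subequations}
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:semisimple}, we only have to find the numbers $n_{k,x}(\mu)$. We proceed in four steps.

\medskip\noindent
\emph{1. The numbers $\alpha_t$ and $\gamma_t$.}
The trace of $C_d(\wt A)$ is the sum of the $d$-th powers of the numbers $\eE^{\pm\ir\pi s/p'}$, with $s$ an exponent of $\wt A$. So the $\alpha_t$ are found by writing the multiplicity function of these numbers as $\sum_t\alpha_tU_t$. From Table~\ref{tab:data}, this function is
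\begin{equation}\label{eq:shapes}
\begin{array}{ll}
U_{2r+2}-U_2&\text{for }\wt\cG=A_r,\ r\ge0,\\
U_{2p'}-U_{p'}+U_4-U_2&\text{for }\wt\cG=D_n,\\
U_{24}-U_{12}-U_8+U_6+U_4-U_2&\text{for }\wt\cG=E_6,\\
U_{36}-U_{18}-U_{12}+U_6+U_4-U_2&\text{for }\wt\cG=E_7,\\
U_{60}-U_{30}-U_{20}-U_{12}+U_{10}+U_6+U_4-U_2\quad&\text{for }\wt\cG=E_8.
\end{array}
\end{equation}
For the $\gamma_t$, we use the eigenvalues of $K$ from Section~\ref{sec:ADE}. Only $1\le d,t\le p'-2$ matter, and we list the nonzero $\gamma_t$ in this range. Note that $C_d(0)=2\cos(\pi d/2)$, and that \eqref{eq:shapes} gives $\tr C_d(A)=C_d(0)$ for $D_n$ in this range.
\begin{itemize}
\item For $(A_n,R)$, $\tr(KC_d(A))$ is the sum of $-z^{d+p'}$ over the $2p'$-th roots of unity $z\ne\pm1$, namely $1+(-1)^{d+p'}$. For $n$ even, $\Delta_d=1-(-1)^d$, so $\gamma_1=1$. For $n$ odd, $\Delta_d=1+(-1)^d-C_d(0)$. This is $4$ for $d\equiv2\bmod4$ and $0$ otherwise, so $\gamma_2=1$.
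\item For $(D_n,P_{(n-1,n)})$, $\tr(KC_d(A))=\tr C_d(A)-2C_d(0)$. Again $\Delta_d=1+(-1)^d-C_d(0)$, so $\gamma_2=1$.
\item For $(D_4,P_{(134)})$, $\tr(KC_d(A))=\tr C_d(A)-3C_d(0)$. Hence $\Delta_d=-3C_d(0)$, so $\gamma_2=1$ and $\gamma_4=-1$.
\item For $(E_6,P_{(15)(24)})$, $\Delta_d=\tr C_d(A)-3\tr C_d(\wt A)$. This vanishes for odd $d$ and equals $4,8,-8,0,4$ for $d=2,4,6,8,10$. So $\gamma_2=\gamma_4=1$ and $\gamma_6=-1$.
\end{itemize}

\noindent
\emph{2. The summands with $k>0$, for $\mu=1$.}
By Propositions~\ref{prop:positivity} and~\ref{prop:separation}, $n_{k,x}$ vanishes unless $2k\le p'-2$ and $v_{k,x}>0$, and it equals $v_{k,x}$ for allowed pairs.

For $(A_n,R)$ with $n$ even, $2k$ is odd and \eqref{eq:divisors} gives $v_{k,x}=U_2(x)$. The pairs $(k,\pm1)$ with $2k\le p'-2$ are allowed, with $s=p'/2$, so each occurs once.

In all the other cases, $k$ is an integer, and the values of \eqref{eq:divisors} are listed in Table~\ref{tab:result}. For example, for $E_8$ and $k=9$, the divisors $t$ of $18$ with $\alpha_t\ne0$ are $2$ and $6$, which gives $U_6-U_2$. The functions in the last column are nowhere positive, and neither is $-U_2$. The function $U_{2t}-U_2$ is the indicator of the set
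\begin{equation}
Z_t=\{x\mid x^{2t}=1,\ x^2\ne1\}.
\end{equation}
For $x\in Z_t$, we have $x^2=\eE^{2\pi\ir s/p'}$ with $p'/t\le|s|\le p'/2$. Every entry of the middle column satisfies $t(k+1)\le p'$, so these pairs $(k,x)$ are allowed. Hence the summands with $k>0$ are the $\Q_{k,x}$ with $(k,t)$ in the middle column and $x\in Z_t$, each occurring once.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|l|l}
$(\g,K)$ & $v_{k,\cdot}=U_{2t}-U_2$ & Other values\\ \hline
$(A_n,\id)$ & none & \\ \hline
$(D_n,\id)$ & $t=2$: $k$ even & \\ \hline
$(E_6,\id)$ & $t=2$: $k=2$;\quad $t=3$: $k=3$ & $k=4$: $U_4-U_2-U_8$\\ \hline
$(E_7,\id)$ & $t=2$: $k=2,4,8$;\quad $t=3$: $k=3$ & $k=6$: $U_4+U_6-U_2-U_{12}$\\ \hline
$(E_8,\id)$ & $t=2$: $k=2,4,8,14$; & $k=6,12$: $U_4+U_6-U_2-U_{12}$\\
 & $t=3$: $k=3,9$;\quad $t=5$: $k=5$ & $k=10$: $U_4+U_{10}-U_2-U_{20}$\\ \hline
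$(A_n,R)$, $n$ odd & $t=2$: all $k$ & \\ \hline
$(D_n,P_{(n-1,n)})$ & $t=2$: $k$ odd & \\ \hline
$(D_4,P_{(134)})$ & $t=3$: $k=1$ & $k=2$: $U_4+U_6-U_2-U_{12}$\\ \hline
$(E_6,P_{(15)(24)})$ & $t=2$: $k=1,5$;\quad $t=4$: $k=2$ & $k=3$: $U_4+U_6-U_2-U_{12}$
\end{tabular}
\caption{The function \eqref{eq:divisors} for the integers $1\le k\le p'/2-1$. For each $k$ not listed, it equals $-U_2$.}\label{tab:result}
\end{table}

\medskip\noindent
\emph{3. The summands with $k>0$, for all $\mu$.}
The sets $Z_t$ and $\{\pm1\}$ are stable under $\varphi$. By \eqref{eq:transfer}, the result of step 2 therefore holds unchanged in case (O). In each entry of the middle column, $t$ divides $p'$. Since $q^2$ is a primitive $p'$-th root of unity,
\[
Z_t=\{\pm q^{jp'/t}\mid 0<|j|\le t/2\},
\]
where $j=t/2$ and $j=-t/2$ give the same two elements. These are the summands in the statement.

In case (E), $(A_n,\id)$ still has no summand with $k>0$. For $(A_n,R)$ with $n$ even, \eqref{eq:transfer} gives $x=\pm1$ for $\mu$ odd and $x=\pm\ir$ for $\mu$ even. As $q^{p'}=(-1)^{\mu+1}$, this is $x=\pm q^{p'/2}$ in both cases.

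\medskip\noindent
\emph{4. The summands with $k=0$.}
For $\mu=1$, the eigenvalues of $\wt A$ are $(-q)^s+(-q)^{-s}$, with $s$ running over its exponents. This remains true in case (O), because $\varphi$ preserves the characteristic polynomial of $\wt A$. The summands are then the $\Q_{0,(-q)^s}$.

For $(A_n,\id)$, this is the statement for $\mu$ odd. For $\mu$ even, the value of $-q$ for the odd index $p'-\mu$ is the value of $q^{-1}$ for the index $\mu$, so the summands are the $\Q_{0,q^s}$.

In the other cases with $\wt\cG$ non-empty, $p'$ is even and $q^{p'}=-1$. For odd $s$, we then have $(-q)^s=q^{-(p'-s)}$, and $s\mapsto p'-s$ permutes the odd exponents. So the summands are again the $\Q_{0,q^s}$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have derived the decompositions of \cite{IMD26}, for all the ADE models and boundary conditions considered there, from a Gram matrix, two central elements and a count of periodic paths. The periodic result can be summarised in one rule. For $\mu=1$ and $0<2k\le p'-2$, the multiplicity of $\Q_{k,x}$ is the positive part of the divisor sum \eqref{eq:divisors}, and no larger $k$ occurs. For instance, the values $k=2,4,8,14$ for $E_8$ are the even integers below $15$ that are divisible by neither $6$ nor $10$.

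The proof shows that the insertion states exist, but does not give their components. For explicit expressions, such as those entering the local operators of \cite{IMD26}, the constructions of that paper remain useful.

\begin{thebibliography}{99}

\bibitem{ABF84} G.E.~Andrews, R.J.~Baxter, P.J.~Forrester, \emph{Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities}, J. Stat. Phys. 35 (1984) 193.

\bibitem{BSA18} J.~Bellet\^ete, Y.~Saint-Aubin, \emph{On the computation of fusion over the affine Temperley--Lieb algebra}, arXiv:1802.03575.

\bibitem{DSZ87} P.~Di Francesco, H.~Saleur, J.-B.~Zuber, \emph{Relations between the Coulomb gas picture and conformal invariance of two-dimensional critical models}, J. Stat. Phys. 49 (1987) 57.

\bibitem{EP09} D.E.~Evans, M.~Pugh, \emph{$A_2$-planar algebras II: planar modules}, arXiv:0906.4311.

\bibitem{GL98} J.J.~Graham, G.I.~Lehrer, \emph{The representation theory of affine Temperley--Lieb algebras}, Enseign. Math. 44 (1998) 173.

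\bibitem{H19} L.~Hardiman, \emph{Extending the trace of a pivotal monoidal functor}, arXiv:1911.09024.

\bibitem{I26} Y.~Ikhlef, \emph{Non-invertible symmetries and modular invariance in lattice models}, arXiv:2606.31313.

\bibitem{IMD25} Y.~Ikhlef, A.~Morin-Duchesne, \emph{Fusion in the periodic Temperley--Lieb algebra: general definition of a bifunctor}, arXiv:2509.11756.

\bibitem{IMD26} Y.~Ikhlef, A.~Morin-Duchesne, \emph{Temperley--Lieb modules and local operators for critical ADE models}, arXiv:2602.15742.

\bibitem{JRS22} J.L.~Jacobsen, S.~Ribault, H.~Saleur, \emph{Spaces of states of the two-dimensional $O(n)$ and Potts models}, arXiv:2208.14298.

\bibitem{J01} V.F.R.~Jones, \emph{The annular structure of subfactors}, arXiv:math/0105071.

\bibitem{JR06} V.F.R.~Jones, S.A.~Reznikoff, \emph{Hilbert space representations of the annular Temperley--Lieb algebra}, Pacific J. Math. 228 (2006) 219.

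\bibitem{K87} L.H.~Kauffman, \emph{State models and the Jones polynomial}, Topology 26 (1987) 395.

\bibitem{O99} A.~Ocneanu, \emph{Paths on Coxeter diagrams: from Platonic solids and singularities to minimal models and subfactors}, in Lectures on Operator Theory, Fields Inst. Monogr. 13, Amer. Math. Soc.

\bibitem{P87a} V.~Pasquier, \emph{Two-dimensional critical systems labelled by Dynkin diagrams}, Nucl. Phys. B 285 (1987) 162.

\bibitem{P87b} V.~Pasquier, \emph{Lattice derivation of modular invariant partition functions on the torus}, J. Phys. A 20 (1987) L1229.

\bibitem{RS01} N.~Read, H.~Saleur, \emph{Exact spectra of conformal supersymmetric nonlinear sigma models in two dimensions}, Nucl. Phys. B 613 (2001) 409.

\bibitem{R05} S.A.~Reznikoff, \emph{Temperley--Lieb planar algebra modules arising from the ADE planar algebras}, J. Funct. Anal. 228 (2005) 445.

\end{thebibliography}
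\end{document}
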